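\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\tp}{{}^t\!}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Representations of unipotent reduction for $SO(2n+1)$: a short computation of anti-tempered wave front sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\bigskip

We give a short proof of the main theorem of Waldspurger's article \cite{W3}, under the same hypotheses. Thus $F$ is a finite extension of $\mathbb Q_p$, $n\geq1$ and $p>6n+4$. The group $G$ is the special orthogonal group, split or not, of a quadratic space $V$ of dimension $2n+1$ over $F$. Lusztig \cite{L4} parametrized the irreducible tempered representations of unipotent reduction of the two forms of $G(F)$, taken together, by conjugacy classes of triples $(\lambda,s,\epsilon)$; see \cite[1.3]{W1}. Here $\lambda$ is a symplectic partition of $2n$, which defines a homomorphism $SL(2;\mathbb C)\to Sp(2n;\mathbb C)$. The element $s\in Sp(2n;\mathbb C)$ is semisimple, commutes with this $SL(2)$ and has eigenvalues of modulus $1$. Finally $\epsilon$ is a character of the component group of their common centralizer. Write $\pi(\lambda,s,\epsilon)$ for the representation and $\delta(\lambda,s,\epsilon)$ for its Aubert--Zelevinsky dual.

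Near the identity, the character of an irreducible representation $\pi$ of $G(F)$ is a combination, with coefficients $c_{\cO}(\pi)$, of the Fourier transforms of the nilpotent orbital integrals. Let $\cN(\pi)$ be the set of Jordan types of the orbits $\cO$ with $c_{\cO}(\pi)\neq0$. Its largest element, if there is one, is the wave front set of $\pi$. Let $d(\lambda)$ be the Spaltenstein--Barbasch--Vogan dual of $\lambda$, that is, the largest orthogonal partition of $2n+1$ dominated by the transpose of $\lambda\cup(1)$.

\ass{Theorem (Waldspurger)}{For every triple $(\lambda,s,\epsilon)$, the wave front set of $\delta(\lambda,s,\epsilon)$ exists and equals $d(\lambda)$.}

M{\oe}glin \cite{M} had obtained a result of this kind when $\lambda$ has distinct parts. The proof in \cite{W3} starts from a formula for the character on compact elements. It passes to character sheaves by means of the endoscopic identities of \cite{W2}, applies the multiplicity theorems \cite[XI.28, XI.29]{W0}, and ends by showing that a certain signed sum is nonzero. Ciubotaru, Mason-Brown and Okada \cite{CMO1,CMO2} later treated all groups inner to a split group, but only for real infinitesimal character, which here means $s=1$. Atobe and Ciubotaru \cite{AC} show by endoscopy that, for split classical groups, the expected orbit occurs for some member of each Arthur packet. The theorem concerns every member.

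We use the framework of \cite{Ok,CMO1,CMO2}. By the method of Barbasch and Moy \cite{BM}, the wave front set is read from the irreducible constituents of the restrictions to parahoric subgroups. Their multiplicities are nonnegative, so there is no cancellation to exclude. Our contribution is the solution of the resulting combinatorial problem, in 1.6 and 1.7. Once symbols are suitably centred, the symplectic and orthogonal partitions in play are all computed by one quadratic function. The upper bound is then the parallelogram law. To attain it, we cut each row of four Young diagrams into two pieces, by an explicit rule.

The character formula, endoscopy, Lusztig's Fourier transform and the results of \cite{W0} are not used, and no lemma of \cite{W3} is assumed. We share with \cite{W3} the following inputs: Lusztig's description of the parahoric restrictions, DeBacker's homogeneity theorem, the positivity of leading coefficients, and the usual compatibilities with parabolic induction. We add one, Lusztig's theorem on wave front sets for finite reductive groups. Each is stated where it is needed. The wave front sets of the tempered representations themselves are the subject of \cite{W4} and are not considered here.

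{\bf Remark.} The criterion of Section 2 is known, cf. \cite{BM,Ok}. We prove it with the Cayley transform, so that no condition on the ramification of $F$ enters.

\section{Combinatorics}

\subsection{Partitions and Weyl groups}

Partitions are extended by infinitely many zeros. We write $|\lambda|$ for the sum of the parts of $\lambda$, $\ell(\lambda)$ for the number of nonzero parts and $\tp\lambda$ for the transpose. For any sequence $x$, put $S_l(x)=x_1+\dots+x_l$. The order on partitions of a given integer is dominance, and transposition reverses it.

Let $x,y$ be two partitions, or two decreasing sequences tending to $-\infty$. Merging them in weakly decreasing order gives a sequence $x\cup y$, and
\[
S_l(x\cup y)=\max_{a+b=l}\big(S_a(x)+S_b(y)\big).\tag{1}
\]
In particular $\cup$ preserves dominance. For partitions, $\tp(\alpha\cup\beta)=\tp\alpha+\tp\beta$.

Write $\gamma\in\alpha\cdot\beta$ when the Littlewood--Richardson coefficient $c^\gamma_{\alpha\beta}$ is nonzero. It is classical that $\alpha\cdot\beta$ has smallest element $\alpha\cup\beta$ and largest element $\alpha+\beta$. So, for $\gamma\in\alpha\cdot\beta$,
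\[
S_a(\gamma)\leq S_a(\alpha)+S_a(\beta),\qquad S_a(\alpha)+S_b(\beta)\leq S_{a+b}(\gamma).\tag{2}
\]

A partition is orthogonal (resp. symplectic) if its nonzero even parts (resp. its odd parts) have even multiplicity. If $\mu$ is an orthogonal partition of $m$ and $\nu=\tp\mu$, then modulo $2$
\[
\nu_l\equiv\nu_{l+1}\ \text{ for $l$ even},\qquad\text{hence}\qquad S_l(\nu)\equiv m\ \text{ for $l$ odd}.\tag{3}
\]
Such a $\mu$ is special if and only if the nonzero parts of $\nu$ congruent to $m+1$ have even multiplicity \cite[6.3]{CM}.

Let $W_N$ be the Weyl group of type $B_N$. Its irreducible representations are the $\rho(\alpha,\beta)$ with $|\alpha|+|\beta|=N$, the trivial one being $\rho((N),\emptyset)$. Tensoring with $sgn$ gives $\rho(\tp\beta,\tp\alpha)$. Tensoring with the character $sgn_{CD}$, whose kernel is the Weyl group of type $D_N$, gives $\rho(\beta,\alpha)$. The restriction of $\rho(\alpha,\beta)$ to $W_{N_1}\times W_{N_2}$ contains $\rho(\alpha_1,\beta_1)\otimes\rho(\alpha_2,\beta_2)$ exactly when $\alpha\in\alpha_1\cdot\alpha_2$ and $\beta\in\beta_1\cdot\beta_2$.

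\subsection{Centred symbols}

To a real number $t$ and two partitions $\alpha,\beta$ we attach two rows, and their merge
\[
\Sigma(t;\alpha,\beta)=(\alpha_i+t+1-2i)_{i\geq1}\ \cup\ (\beta_i-t+1-2i)_{i\geq1}.
\]
Put $Q(t,u)=tu-u^2/2$. If $a+b=l$, then
\[
\sum_{i\leq a}(t+1-2i)+\sum_{i\leq b}(-t+1-2i)=Q(t,a-b)-l^2/2.\tag{1}
\]
By 1.1(1), it follows that
\[
S_l(\Sigma(t;\alpha,\beta))+l^2/2=\max_{a+b=l}\big(S_a(\alpha)+S_b(\beta)+Q(t,a-b)\big).\tag{2}
\]
As $Q$ is a quadratic form on $\mathbb R^2$, it satisfies the parallelogram law
\[
Q(t^++t^-,u^++u^-)+Q(t^+-t^-,u^+-u^-)=2Q(t^+,u^+)+2Q(t^-,u^-).\tag{3}
\]

\subsection{The Springer correspondence for symplectic groups}

Consider pairs $(\lambda,\epsilon)$, where $\lambda$ is a symplectic partition and $\epsilon$ assigns a sign to each nonzero even integer occurring in $\lambda$. The generalized Springer correspondence \cite[\S\S11--12]{L1} is a bijection from these pairs to the pairs $(k,\rho)$ with $k\geq0$ and $\rho$ an irreducible representation of some $W_N$. We have $|\lambda|=k(k+1)+2N$, and we write $\rho=\rho_{\lambda,\epsilon}=\rho(\alpha,\beta)$. For given $k$ and $N$, the trivial representation corresponds to the largest $\lambda$.

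Extend the two rows of Lusztig's symbol $(A,B)$ of $(\lambda,\epsilon)$ by $-2,-4,\dots$ and $-1,-3,\dots$ respectively, and subtract $|A|+|B|-\frac12$ from all entries. The result is, up to order, the two rows of $x=\Sigma(k+\frac12;\alpha,\beta)$. The entries depend only on $\lambda$, and the usual rule for them (cf. \cite[\S2]{GM}) reads as follows. Group the odd parts of $\lambda$ into pairs of adjacent equal parts. Then
\[
\begin{array}{ll}
x_j=(\lambda_j+1)/2-j&\text{if $\lambda_j$ is even},\\[2pt]
x_j=x_{j+1}=\lambda_j/2-j&\text{if $(\lambda_j,\lambda_{j+1})$ is one of the pairs}.
\end{array}\tag{1}
\]
Summing, and using 1.2(2), we get
\[
\lfloor S_l(\lambda)/2\rfloor=S_l(x)+l^2/2=\max_{a+b=l}\big(S_a(\alpha)+S_b(\beta)+Q(k+\tfrac12,a-b)\big).\tag{2}
\]

\subsection{The Springer correspondence for orthogonal groups}

Let $t\in\mathbb Z$, let $\alpha,\beta$ be partitions, and put
\[
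m=2|\alpha|+2|\beta|+\lceil t^2/2\rceil,\qquad z=\Sigma(t;2\alpha,2\beta).
\]
The entries of $z$ are congruent to $t+1\equiv m+1$ modulo $2$. Cut both rows off below a very negative entry $w_0$ and apply $w\mapsto(w-w_0)/2$. This gives a symbol of rank $\lfloor m/2\rfloor$ and defect $|t|$, of the kind that labels the unipotent representations of the finite groups $SO(m)$ \cite[13.8]{C}. We denote it by $[t;\alpha,\beta]$. The rows are unordered, so $[t;\alpha,\beta]=[-t;\beta,\alpha]$. Two symbols lie in the same family when they have the same $z$. A Weyl group representation labelled by $(\alpha,\beta)$ has symbol $[1;\alpha,\beta]$ in type $B$ and $[0;\alpha,\beta]$ in type $D$.

Let $\mu[t;\alpha,\beta]$ be the special orthogonal partition of $m$ whose Springer representation, tensored with $sgn$, has its symbol in the family of $[t;\alpha,\beta]$.

\ass{Lemma}{Let $\mu=\mu[t;\alpha,\beta]$. For $l\geq1$ we have
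\[
S_l(\tp\mu)=S_l(z)+l^2/2+\theta_l,
\]
where $\theta_l=\frac12$ if $l$ is odd, $\theta_l=1$ if $l$ is even and $z_l=z_{l+1}$, and $\theta_l=0$ otherwise.}

Proof. For a partition $\kappa$, put $B(\kappa)=\{\kappa_j-j+\frac12:j\geq1\}$. Recall that $B(\tp\kappa)$ is the complement of $-B(\kappa)$ in $\mathbb Z+\frac12$ \cite[I.1.7]{Ma}. Let $z(\kappa)$ be the sequence obtained by rounding each element of $B(\kappa)$ to the nearest integer congruent to $m+1$ modulo $2$.

The algorithm for the Springer correspondence \cite[13.3]{C} says that the symbol of the Springer representation of $\mu$ has entries $z(\mu)$: the numbers rounded down form one row, and those rounded up form the other. Put $\nu=\tp\mu$. By complementation, the multiplicity of $w\equiv m+1$ in $z(\nu)$ is $2$ minus the multiplicity of $-w$ in $z(\mu)$. By complementation in each row, tensoring with $sgn$ has this same effect on the entries of a symbol. Hence $z=z(\nu)$.

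Thus $\nu_j-j+\frac12=z_j+\eta_j/2$, where $\eta_j=1$ if $\nu_j-j\equiv m+1$ and $\eta_j=-1$ otherwise. Summing gives $S_l(\nu)=S_l(z)+l^2/2+S_l(\eta)/2$. By 1.1(3), $\eta_1=1$ and $\eta_l+\eta_{l+1}=0$ for even $l$. This proves the lemma for odd $l$.

For even $l$ we obtain $S_l(\eta)=1+\eta_l$ and
\[
z_l-z_{l+1}=\nu_l-\nu_{l+1}+1-\eta_l.
\]
If $\eta_l=-1$, then $z_l>z_{l+1}$, as required. If $\eta_l=1$, then $\nu_l\equiv m+1$, so by 1.1(3) an odd number of $\nu_1,\dots,\nu_l$ have this parity. As $\mu$ is special, this forces $\nu_{l+1}=\nu_l$. Therefore $z_l=z_{l+1}$. $\square$

\subsection{Duality}

\ass{Lemma}{Let $\lambda$ be a partition of $2n$ into even parts and $\mu$ an orthogonal partition of $2n+1$.

(i) We have $\mu\leq d(\lambda)$ if and only if $S_l(\tp\mu)\geq S_l(\lambda)$ for all $l$.

(ii) Suppose that $S_l(\tp\mu)-S_l(\lambda)$ is $0$ when $l$ is even and $\lambda_l>\lambda_{l+1}$, and is $1$ for all other $l\geq1$. Then $\mu=d(\lambda)$.}

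Proof. By definition, $\mu\leq d(\lambda)$ means $\tp\mu\geq\lambda\cup(1)$. The partial sums of $\lambda$ and $\lambda\cup(1)$ agree up to $\ell=\ell(\lambda)$, and $S_\ell(\tp\mu)\geq2n$ implies $S_{\ell+1}(\tp\mu)=2n+1$. This gives (i).

In (ii), we already have $\mu\leq d(\lambda)$. Let $\nu$ be the transpose of $d(\lambda)$. By (i), $S_l(\nu)\geq S_l(\lambda)$. For odd $l$ the inequality is strict, since the left side is odd by 1.1(3). If $l$ is even and $\lambda_l=\lambda_{l+1}$, it is strict as well, because
\[
2S_l(\nu)\geq S_{l-1}(\nu)+S_{l+1}(\nu)\geq S_{l-1}(\lambda)+S_{l+1}(\lambda)+2=2S_l(\lambda)+2.
\]
So $\nu\geq\tp\mu$, that is, $d(\lambda)\leq\mu$. $\square$

\subsection{An inequality}

Take two pairs $(\lambda^+,\epsilon^+)$ and $(\lambda^-,\epsilon^-)$ as in 1.3, with $|\lambda^+|+|\lambda^-|=2n$. Let $(k^\pm,\rho(\alpha^\pm,\beta^\pm))$ correspond to them, and put
\[
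t^\pm=k^\pm+\tfrac12,\qquad t'=t^++t^-,\qquad t''=t^+-t^-.
\]
The integers $t'$ and $t''$ have opposite parities. Choose partitions $\alpha_i^\pm,\beta_i^\pm$ ($i=1,2$), and then $\alpha',\beta',\alpha'',\beta''$, such that
\[
\alpha^\pm\in\alpha_1^\pm\cdot\alpha_2^\pm,\qquad\beta^\pm\in\beta_1^\pm\cdot\beta_2^\pm,\tag{1}
\]
\[
\alpha'\in\alpha_1^+\cdot\alpha_1^-,\quad\beta'\in\beta_1^+\cdot\beta_1^-,\quad
\alpha''\in\alpha_2^+\cdot\beta_2^-,\quad\beta''\in\beta_2^+\cdot\alpha_2^-.\tag{2}
\]
Put $\mu'=\mu[t';\alpha',\beta']$ and $\mu''=\mu[t'';\alpha'',\beta'']$. Then $\mu=\mu'\cup\mu''$ is an orthogonal partition of $2n+1$. Let $\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ be the set of all $\mu$ obtained in this way.

\ass{Proposition}{For $\mu\in\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ and integers $l^+,l^-\geq0$ with sum $l$,
\[
S_l(\tp\mu)\geq2\lfloor S_{l^+}(\lambda^+)/2\rfloor+2\lfloor S_{l^-}(\lambda^-)/2\rfloor.
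\]}

Proof. Choose $a^\pm+b^\pm=l^\pm$ attaining the maximum in 1.3(2) for $\lambda^\pm$, and put $u^\pm=a^\pm-b^\pm$. By Lemma 1.4 and 1.2(2),
\begin{align*}
S_l(\tp\mu')&\geq2S_{a^++a^-}(\alpha')+2S_{b^++b^-}(\beta')+Q(t',u^++u^-),\\
S_l(\tp\mu'')&\geq2S_{a^++b^-}(\alpha'')+2S_{b^++a^-}(\beta'')+Q(t'',u^+-u^-).
\end{align*}
Add the two lines. Apply the second inequality of 1.1(2) to (2), the first one to (1), and the parallelogram law to the terms in $Q$. The result is
\[
S_l(\tp\mu)\geq2\sum_{\zeta=\pm}\big(S_{a^\zeta}(\alpha^\zeta)+S_{b^\zeta}(\beta^\zeta)+Q(t^\zeta,u^\zeta)\big),
\]
which is the assertion. $\square$

\subsection{Attaining the bound}

We keep the notation of 1.6. As in \cite[1.11]{W3}, two sequences will be built from their successive differences. Here they are the entries of the two symbols.

\ass{Proposition}{If all parts of $\lambda=\lambda^+\cup\lambda^-$ are even, then $d(\lambda)$ belongs to $\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$.}

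Proof. {\it Colouring the parts.} Let $\zeta=\pm$. By 1.3(1), the $h$-th entry of $\Sigma(t^\zeta;\alpha^\zeta,\beta^\zeta)$ is $(\lambda_h^\zeta+1)/2-h$. These entries are distinct. So each part of $\lambda^\zeta$, zero or not, is matched with one entry of one row, and thereby with a part of $\alpha^\zeta$ or of $\beta^\zeta$. We say accordingly that its colour is $\alpha^\zeta$ or $\beta^\zeta$. Entries of the same row differ by at least $2$, so
\[
\text{adjacent equal parts of $\lambda^\zeta$ have different colours.}\tag{1}
\]
In particular the zero parts alternate in colour, and in each row their entries decrease in steps of exactly $2$. The parts of $\alpha^\zeta$ matched with them are therefore all equal, hence zero. The same holds for $\beta^\zeta$.

Put $\ell=\ell(\lambda)$. List the nonzero parts of $\lambda^+$ and $\lambda^-$ in decreasing order, keeping the order within each partition and putting those of $\lambda^+$ first in case of equality. Continue the list with the zero parts of $\lambda^+$. The list is $\lambda_1,\lambda_2,\dots$, and each index $j$ now has a colour and a matched part $y_j$. The $y_j$ of a given colour form, up to zeros, the partition of that name, and $y_j=0$ for $j>\ell$. Encode the colour of $j$ by two signs:
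\[
\begin{array}{c|cccc}
&\alpha^+&\beta^+&\alpha^-&\beta^-\\ \hline
c'_j&1&-1&1&-1\\
c''_j&1&-1&-1&1
\end{array}
\]
If $j$ is the $i$-th index at which $c'$ takes the value $c'_j$, put $v'_j=c'_jt'+1-2i$. Since $2i=j+c'_jS_j(c')$, we have
\[
v'_j=1-j+c'_j\big(t'-S_j(c')\big)=-j+c'_j\big(t'-S_{j-1}(c')\big).\tag{2}
\]
Define $v''_j$ in the same way from $c''$ and $t''$. We claim that
\[
\lambda_j+1-2j=2y_j+v'_j+v''_j\quad\text{for all }j,\tag{3}
\]
\[
v'_j,\,v''_j\in\{-j,1-j\}\quad\text{for }j>\ell.\tag{4}
\]

Among the first $l$ indices, let $a^\zeta$ have colour $\alpha^\zeta$ and $b^\zeta$ have colour $\beta^\zeta$. Put $u^\zeta=a^\zeta-b^\zeta$, so that $S_l(c')=u^++u^-$ and $S_l(c'')=u^+-u^-$. Summing the entries matched with these indices gives the first equality below. The second follows from 1.2(3) and 1.2(1):
\begin{align*}
S_l(\lambda)&=2S_l(y)+2Q(t^+,u^+)+2Q(t^-,u^-)\\
&=2S_l(y)+S_l(v')+S_l(v'')+l^2.
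\end{align*}
Taking differences gives (3).

If $l\geq\ell$, the two parts of $\lambda^\zeta$ that follow its first $a^\zeta+b^\zeta$ parts are zero. Their entries differ by $1$ and are, in some order, $t^\zeta-1-2a^\zeta$ and $-t^\zeta-1-2b^\zeta$. So $|t^\zeta-u^\zeta|=\frac12$. Hence $|t'-S_l(c')|\leq1$ and $|t''-S_l(c'')|\leq1$. Taking $l=j$ and $l=j-1$ in the two expressions (2) gives (4).

\medskip
{\it Choosing the entries.} For $j>\ell$, put $z'_j=v'_j$ and $z''_j=v''_j$. For $j\leq\ell$, prescribe the pair of gaps $(z'_j-z'_{j+1},\,z''_j-z''_{j+1})$ as follows.

(a) If $\lambda_j>\lambda_{j+1}$, it is $(2,\lambda_j-\lambda_{j+1})$.

(b) Along a maximal run of indices $j\leq\ell$ with $\lambda_j=\lambda_{j+1}$, it is alternately $(0,2)$ and $(2,0)$.

In such a run, (1) shows that both signs change between $j$ and $j+1$, with at most one exception. The exception is the passage from $\lambda^+$ to $\lambda^-$, where exactly one sign changes. If it occurs, choose the alternation so that the zero gap at that place belongs to the sign that changes. Otherwise take either alternation.

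By (3) for $j>\ell$, and then by descending induction,
\[
z'_j+z''_j=\lambda_j+1-2j\quad\text{for all }j.\tag{5}
\]
The terms of $z'$, like those of $v'$, are congruent to $t'+1$ modulo $2$. The sequence $z'$ is weakly decreasing, by (4) and the construction. It is strictly decreasing on each of the two infinite sets $\{j:c'_j=1\}$ and $\{j:c'_j=-1\}$. Indeed, beyond $\ell$ this holds by the definition of $v'$, and the gap at $\ell$ is positive. Before $\ell$, zero gaps are never adjacent and occur only where $c'$ changes. The same statements hold for $z''$, $v''$ and $c''$.

\medskip
{\it Cutting the rows.} Define integers $y'_j=(z'_j-v'_j)/2$ and $y''_j=(z''_j-v''_j)/2$. They vanish for $j>\ell$, and $y'_j+y''_j=y_j$ by (3) and (5). Along $\{c'=1\}$, and along $\{c'=-1\}$, each step lowers $v'$ by exactly $2$ and $z'$ by at least $2$. So the restrictions of $y'$ to these sets are weakly decreasing and eventually zero. They are partitions, which we call $\alpha'$ and $\beta'$, and $z'=\Sigma(t';2\alpha',2\beta')$. Likewise $y''$ gives partitions $\alpha'',\beta''$ with $z''=\Sigma(t'';2\alpha'',2\beta'')$.

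Both signs are constant on the indices of a given colour $\gamma$. So $y'$ and $y''$ restrict there to partitions $\gamma_1$ and $\gamma_2$, with $\gamma=\gamma_1+\gamma_2$. The table of signs shows that
\[
\alpha'=\alpha_1^+\cup\alpha_1^-,\quad\beta'=\beta_1^+\cup\beta_1^-,\quad
\alpha''=\alpha_2^+\cup\beta_2^-,\quad\beta''=\beta_2^+\cup\alpha_2^-.
\]
Thus 1.6(1) and 1.6(2) hold, and we obtain an element $\mu$ of $\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$.

By Lemma 1.4 and (5), $S_l(\tp\mu)-S_l(\lambda)$ equals $1$ for odd $l$. For even $l$ it is the number of zero gaps at $l$. If $\lambda_l>\lambda_{l+1}$, this number is $0$ by (a). If $\lambda_l=\lambda_{l+1}$, it is $1$, since the two gaps are even, nonnegative and have sum $2$. Lemma 1.5(ii) gives $\mu=d(\lambda)$. $\square$

\medskip
{\bf Example.} Take $\lambda^+=\lambda^-=(2)$, $\epsilon^+=1$ and $\epsilon^-=-1$. Then $t'=2$, $t''=-1$, and the colours are $\alpha^+,\alpha^-,\beta^+,\alpha^+,\dots$. We find
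\[
z'=v'=(1,-1,-3,-3,\dots),
\]
\[
v''=(-2,0,-2,-4,\dots),\qquad z''=(0,0,-2,-4,\dots).
\]
So $\mu'=(1,1)$, $\mu''=(3)$ and $\mu=(3,1,1)=d(2,2)$.

\section{Characters and parahoric subgroups}

\subsection{Lattices}

Let $\mathfrak o$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\mathbb F_q$ the residue field. Fix a character $\psi$ of $F$ that is trivial on $\varpi\mathfrak o$ but not on $\mathfrak o$, and view it also as a character of $\mathbb F_q$. Fourier transforms on the Lie algebra $\mathfrak g(F)$ are taken with the kernel $\psi(\tr(XY))$.

A lattice $L\subset V$ with dual $L^*$ is almost self-dual if $\varpi L^*\subset L\subset L^*$. Then $L/\varpi L^*$ and $L^*/L$ are quadratic spaces over $\mathbb F_q$. Let $H$ be the product of their finite special orthogonal groups and $\mathfrak h$ its Lie algebra. The inverse image of $H$ in the stabilizer of $L$ is a parahoric subgroup $K$ of $G(F)$, and $H=K/K^u$, where $K^u$ is the pro-unipotent radical. Similarly $\mathfrak h=\mathfrak k/\mathfrak k^u$, where $\mathfrak k$ is the stabilizer of $L$ in $\mathfrak g(F)$. The lattices $\mathfrak k$ and $\mathfrak k^u$ are the annihilators of each other for $\psi(\tr(XY))$.

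We write $\mu(\cdot)$ for the Jordan type of a nilpotent element or orbit. For an element of $\mathfrak h$, it is taken on $L/\varpi L^*\oplus L^*/L$.

\subsection{Generalized Gelfand--Graev representations}

Let $e\in\mathfrak h$ be nilpotent. An $\mathfrak{sl}_2$-triple gives gradings of the two quadratic spaces and of $\mathfrak h$, for which $e\in\mathfrak h_{-2}$. Let $\mathfrak u$ be the sum of $\mathfrak h_{\geq2}$ and a Lagrangian subspace of $\mathfrak h_1$ for the form $\tr(e[X,Y])$. The formula $\chi_e(\exp X)=\psi(\tr(eX))$ defines a character of the group $U=\exp\mathfrak u$. Kawanaka's representation is $\Gamma_e=\mathrm{Ind}_U^H\chi_e$. It is the tensor product of the analogous representations of the two factors of $H$.

The following theorem is due to Lusztig \cite[\S\S10--11]{L3}, with the refinement to the closure order in \cite[Th\'eor\`eme 9.1]{AA}. Taylor \cite{T} proved both statements for all good $p$ and all $q$.

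\ass{Theorem}{Let $\sigma$ be an irreducible unipotent representation of a special orthogonal group over $\mathbb F_q$, with symbol $[t;\alpha,\beta]$. The set of Jordan types of the $e$ such that $\sigma$ occurs in $\Gamma_e$ has a largest element $\mu(\sigma)$, and $\mu(\sigma)=\mu[t;\alpha,\beta]$.}

\subsection{The expansion at the identity}

Let $\pi$ be an irreducible representation of $G(F)$ of unipotent reduction. It has depth zero, and all constituents of the $H$-modules $\pi^{K^u}$ are unipotent \cite[1.3]{W1}. Put $E(X)=(1+X/2)(1-X/2)^{-1}$, and let $I_{\cO}$ be a positive invariant measure on the nilpotent orbit $\cO\subset\mathfrak g(F)$. We use two general results.

\medskip
(1) If $f\in C_c^\infty(G(F))$ is supported in a pro-$p$ subgroup of a parahoric subgroup, then
\[
\tr\,\pi(f)=\sum_{\cO}c_{\cO}(\pi)\,I_{\cO}(\widehat{f\circ E}).
\]

(2) If $c_{\cO}(\pi)\neq0$ and $\mu(\cO)$ is maximal in $\cN(\pi)$, then $c_{\cO}(\pi)>0$.

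\medskip
Assertion (2) follows from \cite[I.16, I.17]{MW1}. Assertion (1) is the depth zero case of DeBacker's theorem \cite[Theorem 3.5.2]{D}. The hypotheses of \cite[\S2.2]{D} hold under our bound on $p$; they are also the ones relied on in \cite{W3}, for both forms of $G$. The invariant form and the mock exponential that the theorem requires in addition are $\tr(XY)$ and $E$, cf. \cite[Theorem 4.3]{Oi}.

Using $E$ instead of $\exp$ does not change the coefficients. Indeed, for regular semisimple $X$ and $a\to0$ in $F$, we have $E(a^2X)=\exp(a^2X_a)$ with $X_a\to X$. The functions $\hat I_{\cO}$ are homogeneous and locally constant at $X$. So the two expansions have the same homogeneous components at every such $X$, and the $\hat I_{\cO}$ are linearly independent.

\subsection{The Barbasch--Moy criterion}

Let $\cM(\pi)$ be the set of partitions $\mu(\sigma')\cup\mu(\sigma'')$, where $L$ runs over the almost self-dual lattices and $\sigma'\otimes\sigma''$ over the irreducible constituents of $\pi^{K^u}$.

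\ass{Proposition}{The sets $\cN(\pi)$ and $\cM(\pi)$ have the same maximal elements.}

Proof. Fix $L$ and a nilpotent $e\in\mathfrak h$. For $X\in\mathfrak u$ we have $E(X)=\exp(X+X^3/12+\cdots)$, and the higher terms lie in $\mathfrak h_{\geq3}$. So $E(\mathfrak u)=U$ and $\chi_e(E(X))=\psi(\tr(eX))$. Let $J\subset K$ and $\mathfrak j\subset\mathfrak k$ be the inverse images of $U$ and $\mathfrak u$. Since $E$ and its inverse commute with reduction, $E(\mathfrak j)=J$.

Let $f$ equal $\chi_e^{-1}$ on the pro-$p$ group $J$ and zero elsewhere. Then $\widehat{f\circ E}$ is a positive multiple of the characteristic function of $C_e$, the inverse image of $e+\mathfrak u^\perp$ in $\mathfrak k$. By 2.3(1) and Frobenius reciprocity, there is a constant $b>0$ such that
\[
\dim\mathrm{Hom}_H(\Gamma_e,\pi^{K^u})=b\sum_{\cO}c_{\cO}(\pi)\,I_{\cO}(C_e).\tag{1}
\]
The set $C_e$ is compact and open, so $I_{\cO}(C_e)$ is positive if $\cO$ meets $C_e$ and zero otherwise. We need two facts.

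\medskip
(2) If $\cO$ meets $C_e$, then $\mu(\cO)\geq\mu(e)$.

\medskip
Indeed, the image $\bar Y\in\mathfrak h$ of an element $Y\in C_e$ lies in $e+\mathfrak h_{\geq-1}$. Rank cannot increase under reduction modulo $\varpi$, nor under passage to an associated graded map. So $\mathrm{rk}\,Y^i\geq\mathrm{rk}\,\bar Y^i\geq\mathrm{rk}\,e^i$ for all $i$, which gives (2).

\medskip
(3) For each $\cO$ there are $L$ and $e$ such that $\cO$ meets $C_e$ and $\mu(e)=\mu(\cO)$.

\medskip
Indeed, an $\mathfrak{sl}_2$-triple through $Y\in\cO$ gives an orthogonal decomposition $V=\bigoplus_iV_i\otimes R_i$. Here $R_i$ is irreducible of dimension $i$, and $V_i$ is quadratic for odd $i$ and symplectic for even $i$. In $R_i$ take a Jordan basis whose Gram matrix is antidiagonal with entries $\pm1$. In $V_i$ take a symplectic basis, or an orthogonal basis whose squared lengths have valuation $0$ or $1$. The tensor products span an almost self-dual lattice $L$ stable under $Y$. Each Jordan block of $Y$ reduces to a block of the same size in $L/\varpi L^*$ or in $L^*/L$. Take for $e$ the reduction of $Y$.

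Now let $\mu\in\cM(\pi)$. By Theorem 2.2, the left side of (1) is nonzero for some $L$ and $e$ with $\mu(e)=\mu$. By (2), some element of $\cN(\pi)$ dominates $\mu$.

Conversely, let $\mu$ be maximal in $\cN(\pi)$. Choose $\cO$ of type $\mu$ with $c_{\cO}(\pi)\neq0$, and then $L$ and $e$ as in (3). By (2) and maximality, only orbits of type $\mu$ contribute to (1). By 2.3(2), the sum is positive. So $\Gamma_e$ and $\pi^{K^u}$ have a common constituent, and Theorem 2.2 shows that some element of $\cM(\pi)$ dominates $\mu$.

Every element of either finite set is thus dominated by an element of the other, and the proposition follows. $\square$

\section{Wave front sets}

\subsection{Reduction to even parts and $s^2=1$}

This step is the standard one, taken also in \cite[3.4]{W3}. Separate from the parameter $(\lambda,s)$ the even Jordan blocks on which $s=\pm1$. They form a parameter $(\lambda_0,s_0)$, and the remaining blocks come in dual pairs, so that
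\[
\lambda=(m_1,m_1)\cup\dots\cup(m_r,m_r)\cup\lambda_0.
\]
The two parameters have the same component group \cite[1.3]{W1}. The parametrization is compatible with parabolic induction. So $\pi(\lambda,s,\epsilon)$ is irreducibly induced from a Levi subgroup $M=GL(m_1)\times\dots\times GL(m_r)\times G_0$, the inducing representation being the product of $\pi(\lambda_0,s_0,\epsilon)$ and unramified twists of Steinberg representations. Duality commutes with induction \cite{Au}. Hence $\delta=\delta(\lambda,s,\epsilon)$ is induced from the product $\delta^M$ of $\delta(\lambda_0,s_0,\epsilon)$ and characters of the groups $GL(m_i;F)$.

Assume the theorem for $(\lambda_0,s_0,\epsilon)$; it is trivial if $G_0=1$. Then $\delta^M$ has wave front set $((1^{m_1}),\dots,(1^{m_r}),d(\lambda_0))$. By \cite[II.1.3]{MW1}, $c_{\cO}(\delta)$ is a combination with positive coefficients of the $c_{\cO^M}(\delta^M)$, taken over the orbits $\cO^M$ from which $\cO$ is induced. Induction of geometric orbits preserves order and codimension, so it is strictly increasing. The leading coefficients of $\delta^M$ are positive by 2.3(2), so they cannot cancel. Thus $\delta$ has a wave front set, namely the orbit induced from that of $\delta^M$. This orbit is $d(\lambda)$, because $d$ turns inclusion of Levi subgroups into induction \cite[Appendix]{BV}.

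We may therefore assume that $s^2=1$ and that all parts of $\lambda$ are even. The two eigenspaces of $s$ then split $(\lambda,\epsilon)$ into pairs $(\lambda^+,\epsilon^+)$ and $(\lambda^-,\epsilon^-)$, with $\lambda=\lambda^+\cup\lambda^-$. We use for them the notation of 1.6.

\subsection{The parahoric restrictions of $\delta$}

For $(\lambda,\epsilon)$ as in 1.3, let $\boldsymbol\rho_{\lambda,\epsilon}$ be the representation of $W_N$ on the $\epsilon$-part of the total cohomology of the generalized Springer fibre. We need only its triangularity \cite[\S24]{L2}:

\medskip
(1) $\boldsymbol\rho_{\lambda,\epsilon}$ contains $\rho_{\lambda,\epsilon}$, and each of its irreducible constituents is a $\rho_{\dot\lambda,\dot\epsilon}$ with the same $k$ and with $\dot\lambda\geq\lambda$.

\medskip
Put $N^\pm=|\alpha^\pm|+|\beta^\pm|$. For each pair of decompositions $N^\pm=N_1^\pm+N_2^\pm$, restrict $\boldsymbol\rho_{\lambda^+,\epsilon^+}\otimes\boldsymbol\rho_{\lambda^-,\epsilon^-}$ to
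\[
W_{N_1^+}\times W_{N_1^-}\times W_{N_2^+}\times W_{N_2^-}.
\]
Twist by $sgn_{CD}$ on the last factor, and induce to $W_{N_1^++N_1^-}\times W_{N_2^++N_2^-}$. Lusztig's construction of $\delta$ gives the following description; see \cite{MW2} and \cite[Proposition 1.11]{W1}.

\ass{Theorem}{As $L$ varies, the unordered pairs of symbols of the irreducible constituents of $\delta^{K^u}$ are exactly the pairs $[t';\alpha',\beta']$, $[t'';\alpha'',\beta'']$ such that $\rho(\alpha',\beta')\otimes\rho(\alpha'',\beta'')$ occurs in one of these induced representations.}

{\bf Remark.} The formula of \cite[1.10, 1.11]{W1} has four cases. The reason is that it lists the odd orthogonal factor first and uses nonnegative defects, $\{2r'+1,2|r''|\}=\{t',|t''|\}$. In every case it puts the twist on the side of the defect $|t''|$, and on the factor with the sign $\zeta$ for which $k^\zeta$ is smaller. Moving the twist from $W_{N_2^+}$ to $W_{N_2^-}$ exchanges $\alpha''$ and $\beta''$. When $k^+\leq k^-$, this is absorbed by the identity $[\,|t''|;\beta'',\alpha'']=[t'';\alpha'',\beta'']$. So the four cases give the one statement above.

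\subsection{End of the proof}

Apply the branching rule of 1.1 and Frobenius reciprocity to Theorem 3.2. The restriction gives the conditions 1.6(1). The twist exchanges $\alpha_2^-$ and $\beta_2^-$, and the induction then gives 1.6(2). With Theorem 2.2, we obtain
\[
\cM(\delta)=\bigcup\cM(\dot\lambda^+,\dot\epsilon^+,\dot\lambda^-,\dot\epsilon^-),
\]
the union being over the constituents $\rho_{\dot\lambda^\pm,\dot\epsilon^\pm}$ of $\boldsymbol\rho_{\lambda^\pm,\epsilon^\pm}$.

By 3.2(1), one term of the union is $\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$. So $d(\lambda)\in\cM(\delta)$ by Proposition 1.7.

Let $\mu$ belong to any term of the union, and let $l\geq1$. By 1.1(1), there are $l^++l^-=l$ with $S_l(\lambda)=S_{l^+}(\lambda^+)+S_{l^-}(\lambda^-)$. Both summands are even, and $\dot\lambda^\pm\geq\lambda^\pm$ by 3.2(1). Proposition 1.6 therefore gives
\[
S_l(\tp\mu)\geq2\lfloor S_{l^+}(\dot\lambda^+)/2\rfloor+2\lfloor S_{l^-}(\dot\lambda^-)/2\rfloor\geq S_l(\lambda).
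\]
By Lemma 1.5(i), $\mu\leq d(\lambda)$.

Thus $d(\lambda)$ is the largest element of $\cM(\delta)$. By Proposition 2.4, it is the largest element of $\cN(\delta)$. This proves the theorem. $\square$

\bigskip

{\bf Index of notation}

$C_e$ 2.4; $E$ 2.3; $\Gamma_e$ 2.2; $H$, $K$, $K^u$ 2.1; $\ell(\lambda)$ 1.1; $\cM(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ 1.6; $\cM(\pi)$ 2.4; $\mu[t;\alpha,\beta]$ 1.4; $\mu(\sigma)$ 2.2; $\cN(\pi)$ Introduction; $Q$ 1.2; $\rho(\alpha,\beta)$ 1.1; $\rho_{\lambda,\epsilon}$ 1.3; $\boldsymbol\rho_{\lambda,\epsilon}$ 3.2; $S_l$ 1.1; $\Sigma$ 1.2; $t^\pm$, $t'$, $t''$ 1.6; $[t;\alpha,\beta]$ 1.4.

\begin{thebibliography}{CMO2}

\bibitem[AA]{AA} P. Achar, A.-M. Aubert, {\it Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu 6 (2007).

\bibitem[AC]{AC} H. Atobe, D. Ciubotaru, {\it Endoscopic transfer and the wavefront upper bound conjecture}, arXiv:2602.22504.

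\bibitem[Au]{Au} A.-M. Aubert, {\it Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. 347 (1995); erratum, 348 (1996).

\bibitem[BM]{BM} D. Barbasch, A. Moy, {\it Local character expansions}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[BV]{BV} D. Barbasch, D. Vogan, {\it Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).

\bibitem[C]{C} R. Carter, {\it Finite groups of Lie type}, Wiley, 1985.

\bibitem[CMO1]{CMO1} D. Ciubotaru, L. Mason-Brown, E. Okada, {\it Wavefront sets of unipotent representations of reductive $p$-adic groups I}, arXiv:2112.14354.

\bibitem[CMO2]{CMO2} D. Ciubotaru, L. Mason-Brown, E. Okada, {\it Wavefront sets of unipotent representations of reductive $p$-adic groups II}, arXiv:2303.10713.

\bibitem[CM]{CM} D. Collingwood, W. McGovern, {\it Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

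\bibitem[D]{D} S. DeBacker, {\it Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[GM]{GM} M. Geck, G. Malle, {\it On the existence of a unipotent support for the irreducible characters of a finite group of Lie type}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[L1]{L1} G. Lusztig, {\it Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[L2]{L2} G. Lusztig, {\it Character sheaves V}, Adv. Math. 61 (1986).

\bibitem[L3]{L3} G. Lusztig, {\it A unipotent support for irreducible representations}, Adv. Math. 94 (1992).

\bibitem[L4]{L4} G. Lusztig, {\it Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995).

\bibitem[Ma]{Ma} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.

\bibitem[M]{M} C. M{\oe}glin, {\it Repr\'esentations quadratiques unipotentes des groupes classiques $p$-adiques}, Duke Math. J. 84 (1996).

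\bibitem[MW1]{MW1} C. M{\oe}glin, J.-L. Waldspurger, {\it Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[MW2]{MW2} C. M{\oe}glin, J.-L. Waldspurger, {\it Paquets stables de repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Invent. Math. 152 (2003).

\bibitem[Oi]{Oi} M. Oi, {\it Depth preserving property of the local Langlands correspondence for quasi-split classical groups in a large residual characteristic}, arXiv:1804.10901.

\bibitem[Ok]{Ok} E. Okada, {\it The wavefront set over a maximal unramified field extension}, arXiv:2107.10591.

\bibitem[T]{T} J. Taylor, {\it Generalised Gelfand--Graev representations in small characteristics}, Nagoya Math. J. 224 (2016); arXiv:1408.1643.

\bibitem[W0]{W0} J.-L. Waldspurger, {\it Int\'egrales orbitales nilpotentes et endoscopie pour les groupes classiques non ramifi\'es}, Ast\'erisque 269 (2001).

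\bibitem[W1]{W1} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, I: une involution}, J. Lie Theory 28 (2018); arXiv:1611.08249.

\bibitem[W2]{W2} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, II: endoscopie}, arXiv:1612.02635.

\bibitem[W3]{W3} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, III: exemples de fronts d'onde}, Algebra Number Theory 12 (2018); arXiv:1612.06103.

\bibitem[W4]{W4} J.-L. Waldspurger, {\it Fronts d'onde des repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Tunisian J. Math. 2 (2020); arXiv:1710.03514.

\end{thebibliography}

\end{document}
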